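# Entropies for nonlinear diffusion beyond the Bakry–Émery condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnold, Carrillo and Matthes characterized the relative entropies for which a pointwise Bakry–Émery computation gives the optimal decay rate in nonlinear Fokker–Planck equations. We prove the optimal entropy inequality for a much larger class. We weaken their criterion in every dimension and find the exact range of power entropies for the one-dimensional porous medium equation. We also obtain entropies of arbitrary growth for porous medium and fast diffusion equations.

## 1. Setting and results

Consider $\partial_tu=\Delta P(u)+\nabla\cdot(u\nabla V)$ on $\mathbb R^d$, where $V\in C^2$, $\nabla^2V\ge\lambda I$ with $\lambda>0$, and $\min V=V(0)=0$. Let $P\in C[0,\infty)\cap C^1(0,\infty)$ with $P(0)=0$ and $P'>0$. Put
$$\phi'(r)=P'(r)/r,\qquad \alpha(r)=P(r)/r,\qquad m(r)=rP'(r)/P(r).$$
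For $P=r^m$ we take $\phi=\frac m{m-1}r^{m-1}$. The steady states are $U_k=\phi^{-1}(k-V)$, with $\phi^{-1}=0$ below $\phi(0+)$.

A *generator* is a nondecreasing $g\in C^2(\phi(0+),\infty)$. With $z=\phi(u)+V$, define
$$H_g(u)=\int\!\!\int_{U_k(x)}^{u(x)}\big[g(\phi(s)+V)-g(k)\big]\,ds\,dx,\qquad J_g(u)=\int_{\{u>0\}}u\,g'(z)|\nabla z|^2dx .$$
The inner integral in $H_g$ is nonnegative. These are the functionals of [1], with the argument of $g$ shifted by $k$. We study the inequality
$$2\lambda H_g(u)\le J_g(u)\qquad\text{whenever }\int u=\int U_k=:M\in(0,\infty).\tag{1}$$
Here $u\ge0$ is locally bounded and $\max(u,\varepsilon)\in H^1_{\rm loc}$ for all $\varepsilon>0$. For solutions in this class that satisfy the entropy balance $\frac d{dt}H_g\le-J_g$, (1) gives $H_g(u(t))\le e^{-2\lambda t}H_g(u(0))$.

### Previous results

For $g(z)=z$, (1) is classical under McCann's condition $m(r)\ge1-1/d$ [4–7]. For linear diffusion, general generators were treated in [2, 3]. The best result I know for general $P$ and $g$ is that of Arnold, Carrillo and Matthes [1]. With $y=g''/g'\ge0$, they obtain (1) if
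$$y'(z)+\frac{y(z)}{\alpha(r)}\ge\kappa(m(r))\,y(z)^2\quad(r>0,\ z\ge\phi(r)),\qquad \kappa(m)=1+\frac{m-1}8\,\frac{d(m-1)-8}{d(m-1)+1}.\tag{2}$$
They show that this characterizes pointwise nonnegativity of the Bakry–Émery remainder. For $P=r^m$ their criterion gives the following [1, §§6.4, 7.5].

- If $1-1/d\le m<1$, it admits only affine $g$.
- If $m>1$, it admits $g'=z^q$ exactly for $0\le q\le 1/((m-1)\kappa(m))$, and nothing of faster growth. In particular it excludes the generators $e^{\theta z}$ of the classical $p$-entropies.

### New results

We use the hypothesis

**(P)** $\quad m(r)>1-1/d$ for all $r$, $\quad\inf_r m(r)>0$, $\quad\phi(\infty)=\infty$.

**Theorem A.** *Assume (P). Let $g\in C^3$ be convex with $g'>0$. Then (1) holds for all $V$ and $M$ if (2) holds with $\kappa$ replaced by*
$$\hat\kappa(m)=\kappa(m)-\frac{(m-1)^2}{8m}=\frac1m+\frac{9(d-1)(m-1)^2}{8m\,(1+d(m-1))}.$$

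Thus $\hat\kappa<\kappa$ whenever $m\ne1$. For $m\ge1$ we have $\hat\kappa\le9/8$, whereas $\kappa$ is unbounded.

**Theorem B.** *Let $d=1$, $P=r^m$ with $m>1$, and $g'(z)=z^q$ with $q\in\mathbb R$. The following are equivalent:*

1. *(1) holds for all $V$ and all $M$;*
2. *(1) holds for $V=\lambda x^2/2$ and one $M$;*
3. $0\le q\le\dfrac{m(m+1)}{2(m-1)}$.

The largest exponents in dimension one compare as follows.

| | $m=2$ | $m=3$ | $m=5$ | $m\to\infty$ |
|---|---|---|---|---|
| [1] | $16/9$ | $1$ | $5/12$ | $\sim8/m^2$ |
| Theorem B (optimal) | $3$ | $3$ | $15/4$ | $\sim m/2$ |

**Theorem C.** *In each case below, (1) holds for every convex generator $h$ that vanishes for $z\le K_0$. Since (1) is linear in the generator, it also holds for $g=z+h(z)$.*

*(a) (P) holds, $P'$ is bounded near $0$, and $K_0=K_0(P,V,M)$ is large enough. For $P=r^m$ with $m>1$ one can take $K_0=C(m,d)\,k$.*

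*(b) $P=r^m$ with $0<m<1$ and $m\ge1-1/d$, and $K_0=0$, for all $V$ and $M$.*

So there is no restriction on growth, and fast diffusion has an infinite-dimensional cone of entropies satisfying (1).

**Corollary D.** *For $P=r^m$ with $m>1$ there is $c(m,d)>0$ such that $g=e^{\theta z}$ satisfies (1) whenever $0<\theta k\le c(m,d)$.*

This entropy dominates $\int(e^{\theta V}-e^{\theta k})_+u$. It therefore controls a Gaussian moment, whereas those of [1] control finitely many moments.

These results do not contradict [1]. They show that its pointwise condition is not necessary for (1). I do not determine the optimal $q$ for $d\ge2$.

The proofs use localization [8, 9], the study of minimizers in the spirit of Rothaus [10], and the transport method of [11].

## 2. Reductions

**To balls.** For convex generators it suffices to prove (1) on large balls $\Omega=B_R$, for positive $u\in C^1(\overline\Omega)$, with $k$ determined by $\int_\Omega u=\int_\Omega U_k$.

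Indeed, mollification extends the inequality to $u_\varepsilon=\max(u,\varepsilon)$ for general $u$. Since $g'$ is nondecreasing, the dissipation of $u_\varepsilon$ on $\Omega$ is at most $J_g(u)+O(\varepsilon)$. Let $\varepsilon\to0$ and then $R\to\infty$. The levels converge to $k$, because $\int U_k$ is strictly increasing in $k$. Fatou's lemma gives (1).

**To segments.** We use the localization lemma with an equality constraint [8; 9, §2]. If $f_1,f_2$ are continuous on a convex body in $\mathbb R^d$, with $\int f_1>0$ and $\int f_2=0$, then the same two relations hold on some segment in the body, possibly a point, with a weight $\ell^{d-1}$. Here $\ell\ge0$ is affine and not identically zero.

Suppose (1) fails on $\Omega$. Take for $f_1$ the integrand of $2\lambda H_g-J_g$, and $f_2=u-U_k$. The segment is not a point, since $f_2(x)=0$ implies $f_1(x)\le0$. We may replace $\nabla z$ by its tangential component. We may also add a small constant to $\ell$ and readjust $k$.

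Thus (1) fails on a compact interval $I$ with weight $\omega=\ell^{d-1}>0$, where $V\ge0$ and $V''\ge\lambda$. For $d=1$ we simply take $I=\overline\Omega$ and $\omega=1$.

## 3. The one-dimensional problem and Theorem A

Assume (P), and let $g\in C^3$ with $g'>0$. Suppose (1) fails on $(I,\omega)$ for a positive $u_0\in C^1(I)$. Choose $\lambda_0\in(0,\lambda)$ such that $D=J_g-2\lambda_0H_g$ is negative at $u_0$. Write
$$v=z',\qquad \tau=v\,\omega'/\omega,\qquad A=v'+\tfrac12yv^2+\tau .$$
Below, $g,y$ and their derivatives are evaluated at $z$, and $P,P',\alpha,m$ at $u$. The first variation of $D$ at fixed mass is $\int\omega\mathcal F\,\delta u$, where
$$\mathcal F=2g'V'v-g'v^2-2P'g'A-2\lambda_0g.\tag{3}$$

**Lemma 1.** *After possibly reflecting $x$, there are an interval $(x_-,x_+)\subset I$ and a function $u>0$ on it, continuous up to the ends, with the following properties. The function $z$ is $C^2$ with values in a compact subset of $(\phi(0+),\infty)$, $v>0$, and $\mathcal F$ is constant. Each end is of one of two types:*

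- *regular: $u$ has a positive limit and $v\to0$;*
- *dry: $\phi(0+)$ is finite, $u\to0$ and $uv^2\to0$.*

*Proof.* Choose $z_\pm>\phi(0+)$ with $z_-<\phi(u_0)+V<z_+$ on $I$. Let $\psi=\Psi(u)$, where $\Psi'(r)=\sqrt r\,\phi'(r)$. Then
$$J_g=\int\omega g'(z)(\psi'+\sqrt u\,V')^2 .$$
Minimize $D$ at fixed mass over $\psi\in H^1(I)$ with $U_{z_-}\le u\le U_{z_+}$. A minimizing sequence is bounded in $H^1$. Uniform convergence and weak lower semicontinuity give a minimizer $u$ with $D(u)<0$.

Let $O$ be the set of interior points where $u>0$ and $z_-<z<z_+$. On $O$ the Euler–Lagrange equation gives $\omega ug'v\in C^1$. Hence $z\in C^2$ and $\mathcal F$ is constant there.

Suppose $v\equiv0$ on $O$. Then $z$ is constant on each component of $\{u>0\}$. The sublevel sets of $V$ are nested intervals, so continuity forces $u$ to be a steady state. By the mass constraint $u=U_k$, contradicting $D(u)<0$. So $v\not\equiv0$ on some component of $O$.

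Let $x_*$ be an end of that component. We claim that $\sqrt u\,v\to0$ there. Let $\mathcal L(x,\psi,\psi')$ be the Lagrangian, including the mass multiplier. Then $(\psi'\mathcal L_{\psi'}-\mathcal L)'=-\mathcal L_x$, and $|\mathcal L_x|\le C(1+\psi'^2)$ is integrable. Moreover $\psi'\mathcal L_{\psi'}-\mathcal L$ equals $\omega g'\psi'^2$ plus a continuous function. Hence $\psi'$ and $\sqrt u\,v$ have finite limits at $x_*$.

Suppose the latter limit is nonzero. Put $f=\psi$ if $u(x_*)=0$, and $f=z$ otherwise. The $\varepsilon$-neighbourhood of $x_*$ in $I$ contributes $(c_*+o(1))\int f'^2+o(\varepsilon)$ to $J_g$, where $c_*>0$ and $\int f'^2\ge c\varepsilon$.

If $x_*\in\partial I$, replace $f$ on this neighbourhood by a constant, keeping it continuous. Otherwise $f$ has a local extremum at $x_*$, and we replace it by its affine interpolant. In both cases $\int f'^2$ is at least halved.

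Truncate the new function between $U_{z_-}$ and $U_{z_+}$, which does not increase $J_g$. The mass and $H_g$ have changed by $o(\varepsilon)$. Restore the mass on a fixed compact interval of $O$, at cost $o(\varepsilon)$. This lowers $D$, a contradiction, and the claim follows.

Finally, take a maximal subinterval of the component on which $v\ne0$. ∎

Define
$$\Sigma=\omega Pg'\Big(mv'+\frac{m+1}2yv^2+(m-1)\tau\Big).$$

**Lemma 2.** *Where $u>0$, $v\neq0$ and $\mathcal F\in C^1$,*
$$\Sigma'=\Big(\frac{m-1}m\frac{\omega'}\omega+\frac{yv}m\Big)\Sigma+\omega ug'(V''-\lambda_0)v+\frac{\omega Pg'}v\,\mathcal R-\frac12\omega u\mathcal F',\tag{4}$$
*where*
$$\mathcal R=\frac12\Big(y'+\frac y\alpha-\frac{y^2}m\Big)v^4-\frac{3(m-1)}{2m}yv^2\tau+\frac{1+d(m-1)}{m(d-1)}\tau^2 .$$
*For $d=1$ the terms containing $\tau$ are absent.*

*Proof.* Write $\Sigma=\omega uN+\omega P(\frac12g''v^2-g'\tau)$ with $N=P'g'A$. By (3),
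$$N'=g'\big[(V''-\lambda_0)v+\tfrac12yv^3-(v-V')(v'+yv^2)\big]-\tfrac12\mathcal F'.$$
Since $P'u'=u(v-V')$, the terms with the factor $v-V'$ cancel in $\Sigma'$. This leaves
$$\Sigma'=\frac{\omega'}\omega\Sigma+\omega ug'\big[(V''-\lambda_0)v+\tfrac12yv^3\big]+\omega P\big(\tfrac12g''v^2-g'\tau\big)'-\tfrac12\omega u\mathcal F'.$$
From $(\omega'/\omega)'=-(\omega'/\omega)^2/(d-1)$ we get
$$\frac v{g'}\big(\tfrac12g''v^2-g'\tau\big)'=\tfrac12(y'+y^2)v^4-yv^2\tau+\frac{\tau^2}{d-1}+(yv^2-\tau)v'.$$
Eliminating $v'$ by the definition of $\Sigma$ gives (4). ∎

For the solution in Lemma 1, the coefficient of $\Sigma$ in (4) is integrable, because $1/m$ is bounded and $\int v<\infty$. Also
$$\Sigma(x_-)\ge0\ge\Sigma(x_+),\quad\text{with equality at a dry end.}\tag{5}$$
Indeed, at a regular end $v'$ extends continuously by (3), and $v>0$ inside determines its sign. At a dry end, (3) and $P(u)\le u(\phi(u)-\phi(0+))$ give $|\Sigma|\le Cu(1+v^2)\to0$.

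**Proof of Theorem A.** Minimizing $\mathcal R$ over $\tau$ gives
$$\mathcal R\ge\tfrac12\big(y'+y/\alpha-\hat\kappa y^2\big)v^4\ge0,$$
since $z\ge\phi(u)$. By (4), $\Sigma$ times a bounded positive integrating factor is strictly increasing. This contradicts (5). ∎

For $g(z)=z$ this proof needs only the non-strict condition $m\ge1-1/d$ in (P). It thus recovers the classical inequality on balls, which we use in §5.

## 4. Proof of Theorem B

By scaling let $\lambda=1$. Put $n=1/(m-1)$, $\nu=q/m$ and $p=\phi(u)=z-V$. Then $P'=p/n$ and $\alpha=p/(n+1)$. Statement 3 reads $0\le\nu\le n+\frac12$. Clearly 1 implies 2.

### 4.1. Statement 2 implies statement 3

Let $V=x^2/2$ and
$$u_\varepsilon(x)=\sigma^{-1}U_k\big((x-\varepsilon)/\sigma\big),\qquad \sigma=1-\frac{y(k)}{2m}\varepsilon^2 .$$
On the support of $u_\varepsilon$, $z=k+O(\varepsilon)$ is a polynomial in $x$, with
$$v=\varepsilon+O(\varepsilon^2),\qquad v'=1-\sigma^{-m-1}=-\frac{m+1}{2m}y(k)\varepsilon^2+O(\varepsilon^4).$$
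Hence $\Sigma=O(\varepsilon^3)$. Also $\partial_\varepsilon u_\varepsilon=-(u_\varepsilon X)'$ with $X=1+O(\varepsilon)$ and $X'=O(\varepsilon)$.

Use (3) and (4) with $\lambda_0=1$. All boundary terms vanish with $u_\varepsilon$, so
$$\frac{dD}{d\varepsilon}=\int u_\varepsilon\mathcal F'X=2\int\Sigma\Big(X'+\frac{yv}mX\Big)+\int Pg'v^3\Big(y'+\frac y\alpha-\frac{y^2}m\Big)X .$$
The first integral on the right is $O(\varepsilon^4)$. By scaling, $\int U_k=\frac d{dk}\int P(U_k)=\frac{n+3/2}k\int P(U_k)$. With $y=q/z$ we obtain
$$D(u_\varepsilon)=\tfrac14\varepsilon^4k^{q-2}\,q\big(n+\tfrac12-\nu\big)\int P(U_k)+o(\varepsilon^4).$$
This is negative for small $\varepsilon>0$ if statement 3 fails.

### 4.2. Statement 3 implies statement 1

Theorem A covers $0\le\nu\le n$. So let $n<\nu\le n+\frac12$; then $q>1$. Suppose (1) fails, and take the solution from Lemma 1. Now $\mathcal R$ can be negative, and we use a barrier instead. Note that $V''\ge1$ implies $V'^2\ge2V$.

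**The equations.** The function $\mu=(2\lambda_0g+\mathcal F)/g'$ is bounded, and
$$z'=v,\qquad v'=-\frac{qv^2}{2z}+\frac n{2p}(2V'v-v^2-\mu),\qquad \mu'=v\Big(2\lambda_0-\frac{q\mu}z\Big).\tag{6}$$
Define $W$ by
$$\mu=2V'v-v^2+BW,\qquad B=\frac{\nu pv^2}{nz}.$$
Then $\Sigma=\frac12Pg''v^2(1-W)$. Let a dot denote $\frac zv\frac d{dx}$. From (6),
$$\dot v=-\frac v2(q+\nu W),\qquad \dot W=W+\nu W^2-(n+1)\frac zp\Big[W+(1-W)\frac{V'}v\Big]-\frac{2z}B(V''-\lambda_0).\tag{7}$$

**Preliminary bounds.** Near a dry end $y/\alpha\to\infty$, so $\mathcal R>0$. By (4) and (5), $W<1$ near a dry left end and $W>1$ near a dry right end. In the first case $v$ is bounded, because $\mu$ is bounded and $B=o(v^2)$. In the second case $v'<0$, so $v$ is again bounded. Thus $p$ is Lipschitz.

Next,
$$\mu+v^2\le2z\qquad\text{for }x<0.\tag{8}$$
Indeed, if $x_-<0$, then $\limsup_{x\to x_-}(\mu+v^2)\le0$. At a regular end this follows from $\mu=-2pv'/n$, and at a dry end from $\mu+v^2<B\to0$. Wherever $x<0$ and $\mu+v^2>0$, we have $W>0$ and therefore
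$$(\mu+v^2)^{\displaystyle\cdot}=2\lambda_0z-q(\mu+v^2)-\nu v^2W<2\dot z .$$
This proves (8).

**The barrier.** Let $\chi=2V/V'$ for $x>0$, and $\chi=-\sqrt{2V}$ for $x\le0$. Put
$$j=1-\frac{\chi v}{2z},\qquad a_1=\frac{2\nu+1+q}{2(n+2)},\qquad a_2=\frac\nu{2(n+2)} .$$
For $j>0$ define
$$w=1/j,\qquad \mathcal K=a_1w+a_2w^2,\qquad E=\frac{pv^2}{2z^2}\mathcal K,\qquad Z=j+E,\qquad \overline W=1/Z .$$
For $j\le0$ put $\overline W=0$. This extension is $C^1$, since $\overline W$ vanishes quadratically at $j=0$. Because $a_2\le a_1/3$,
$$\gamma:=-\frac j{\mathcal K}\frac{d\mathcal K}{dj}\quad\text{satisfies}\quad1\le\gamma\le1+w/3.\tag{9}$$
Define the continuous function
$$\bar\mu(x,z,v)=\begin{cases}2V'v-v^2+B\overline W,&x>0,\\ 2\chi v-v^2+B\overline W,&x\le0.\end{cases}$$
System (6) is affine in $\mu$. So for $x\ne0$ the difference $\delta=\bar\mu-\mu$ satisfies
$$\delta'=b\,\delta+S,\qquad b=\frac n{2p}\partial_v\bar\mu-\frac{qv}z,\tag{10}$$
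where $S(x,z,v)$ is the value of $\delta'$ computed from (6) at $\mu=\bar\mu$.

**Lemma 3.** *$S>0$ if $x>0$, and also if $x<0$ and $\bar\mu+v^2\le2z$.*

*Proof.* **Case 1: $x>0$, or $V=x^2/2$ and $x<0$.** Here $\chi=2V/V'$ and $\delta=B(\overline W-W)$. We must show $\dot{\overline W}>\dot W$ at $W=\overline W$. If $j\le0$, then $V'>0$ and this is immediate from (7).

Let $j>0$ and $r=2V/V'^2\in(0,1]$. Direct differentiation gives
$$\chi'=2-rV'',\qquad 2\dot j=-\chi'+(1-j)(q+2+\nu W),$$
$$\dot E=-j(1-j)\mathcal K/r-E\,(1+q+\nu W+\gamma w\dot j).$$
We also have the identity $1+(Z-1)V'/v=\frac pz\big(1+(1-j)\mathcal K/r\big)$. By (7), the quantity $Q=Z^2(\dot{\overline W}-\dot W)$ therefore equals
$$nZ-\nu+(n+1)Z(1-j)\frac{\mathcal K}r-\dot j-\dot E+\frac{n\mathcal KZ^2}{\nu E}(V''-\lambda_0).$$
Substitute $W=w-wWE$ in the terms without a factor $E$, and use $2(n+2)j\mathcal K=2\nu+1+q+\nu w$. This gives
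$$\begin{aligned}Q={}&j\big(n+\tfrac12-\nu\big)+\Big(\frac1r-1\Big)(1-j)\mathcal K\big[(n+2)j+(n+1)E\big]\\&+\frac E2\,\Pi+\frac{\chi'-1}2(1-\gamma wE)+\frac{n\mathcal KZ^2}{\nu E}(V''-\lambda_0),\end{aligned}\tag{11}$$
where
$$\begin{aligned}\Pi={}&\nu W\big[2w+(\gamma-1)(w-1)\big]+\big[2n+q-2(n+1)a_1\big]\\&+2(n+1)w\,(a_1-a_2+a_2w)+(q+1)\gamma w-(\gamma-1)(q+2).\end{aligned}$$
The first line of (11) is nonnegative, since either $j\le1$ or $r=1$.

The first and third terms of $\Pi$ are nonnegative, by (9) and $a_2\le a_1$. With $\vartheta=\nu-n\in(0,\frac12]$, the second term is
$$\frac{2n(1-\vartheta)+\vartheta/n-\vartheta}{n+2}>0 .$$
Finally $(\gamma-1)(q+2)\le w(q+2)/3\le q\gamma w$. Hence $\Pi\ge\gamma w$.

Since $\chi'-1=(1-r)-r(V''-1)$, we have
$$(\chi'-1)(1-\gamma wE)\ge-\gamma wE-(V''-1).$$
Since $Z^2\ge4jE$, we have
$$\frac{n\mathcal KZ^2}{\nu E}\ge\frac{4na_1}\nu\ge\frac{6n+2}{n+2}\ge1 .$$
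Altogether $Q\ge V''-\lambda_0-\frac12(V''-1)>0$.

**Case 2: $x<0$.** Use the variables $(\chi,z,v,\mu)$, with $p=z-\chi^2/2$. We have $V'=\chi\chi'$ and $\chi'\ge1$. The vector field (6) is the one for the quadratic potential, plus $(\chi'-1)\partial$, where
$$\partial=\partial_\chi+\frac{n\chi v}p\,\partial_v .$$
By Case 1 it suffices to show $\partial\bar\mu\ge0$. Using $\partial(pv^2)=(2n-1)\chi v^2$ and $\partial j=-\frac v{2z}(1+n\chi^2/p)$, we find
$$\frac{\partial\bar\mu}{2v}=1+\frac{n\chi^2}p+\frac{2nz}p(j-1)+\frac\nu{nZ^2}\Big[(1-2n)j(j-1)+(1-\gamma wE)\Big(\frac E{2\mathcal K}+n(j-1)^2\Big)\Big].$$
Here $Z\ge j\ge1$, and $\gamma w(j-1)=\gamma(1-w)\le1$ by (9). Thus
$$\frac{\partial\bar\mu}{2v}\ge\Big[1-\frac{\nu\gamma wE^2}{2n\mathcal KZ^2}\Big]+(j-1)\Big[2n-\frac\nu n\Big(\frac nZ+\frac{(n-1)j}{Z^2}\Big)\Big].$$
The hypothesis $\bar\mu+v^2\le2z$ says $\nu E/(n\mathcal KZ)\le2j-1$. So the first bracket is at least $1-\gamma(1-w/2)\ge0$.

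If $n\ge1$, the second bracket is at least $2n-\nu(2n-1)/n\ge0$. If $n<1$, put $t=1/Z\le1$. Then
$$\frac nZ+\frac{(n-1)j}{Z^2}\le nt-(1-n)t^2=n^2-(n-t)^2-nt(1-t)\le n^2,$$
so the second bracket is at least $n(2-\nu)\ge0$. ∎

**The left end.** We show that $\delta\ge0$. By (8) and Lemma 3, $S>0$ wherever $\delta\le0$ and $x\ne0$. So if $\delta(x_0)<0$, then $\delta\exp(-\int_{x_0}^xb)$ is negative and increasing on $(x_-,x_0)$.

If $x_-$ is regular, $b$ is bounded near it, so $\delta(x_-)<0$. But $\delta(x_-)=2pv'/n\ge0$, a contradiction.

If $x_-$ is dry, then $x_-\ne0$, because $V(x_-)=z(x_-)>0$. We claim that $\partial_v\bar\mu\le-c<0$ near $x_-$.

- If $x_-<0$, this follows from $\partial_v\bar\mu=2(\chi-v)+O(p)$.
- If $x_->0$, then $\delta<0$ gives $W>0$, so $v'<0$ and $p$ is concave. Hence $p'=v-V'$ has a positive limit, and $j\to1-v/V'<0$. So $\partial_v\bar\mu=2(V'-v)$ near $x_-$.

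Thus $b\le-c'/p$. Since $p$ is Lipschitz and vanishes at $x_-$, the integral $\int dx/p$ diverges there. Therefore $\delta\to-\infty$. This is impossible, since $\mu$ and $\bar\mu$ are bounded near $x_-$. Hence $\delta\ge0$.

**The right end.** If $x_+$ is regular, then $\bar\mu+v^2\to0$. So near $x_+$ we have $S>0$, and $b$ is bounded. By (10), $\delta(x_+)>0$. But $\delta(x_+)=2pv'/n\le0$.

If $x_+$ is dry, then $v'<0$ near it, so $p$ is concave and $v-V'$ has a negative limit. Hence $x_+>0$, $j$ has a positive limit, and $\partial_v\bar\mu=2(V'-v)+O(p)\ge c>0$. Now (10) and $S>0$ force $\delta\to+\infty$, although $\delta$ is bounded near $x_+$.

Both cases are impossible, which proves Theorem B. ∎

## 5. Proofs of Theorem C and Corollary D

Write $z_s=\phi(s)+V$. We will have $K_0\ge k$, so that $H_h(u)=\int\!\int_0^uh(z_s)\,ds\,dx$. Moreover $h(z)=\int_{K_0}^\infty(z-K)_+h''(K)\,dK$. By the approximation in §2, it suffices to prove
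$$\int_\Omega\int_0^u(z_s-K)_+\,ds\,dx\le\frac1{2\lambda}\int_{\Omega\cap\{z>K\}}u|\nabla z|^2\qquad(K>K_0)\tag{12}$$
on large balls $\Omega$, for positive $u\in C^1(\overline\Omega)$ with mass close to $M$.

### Part (a)

Fix $\rho>0$, the convex set $\Omega_\rho=\{V\le\rho\}$, and a number $\bar u>M/|\Omega_\rho|$. Put
$$C_0=\sup_{s>0}\Big\{\phi^+(s)+P'(s)\big[d+16-d(s/\bar u)^{1/d}\big]\Big\}>0 .$$
This is finite. Indeed, $r^{1/d}\alpha(r)$ is nondecreasing and $\phi'=\alpha'+\alpha/r$. Hence
$$\phi(s)\le\phi(s_0)+(1+d)(s/s_0)^{1/d}\alpha(s)\qquad(s\ge s_0).$$
Now use $\alpha\le P'/\inf m$ and take $s_0$ large.

Let $C_1$ be the supremum of $P'$ on $\{\phi<0\}$, or $0$ if that set is empty. Set
$$K_0=\max\{k,\ 8C_1,\ 2\rho+2C_0\}.$$
For $P=r^m$ choose $\rho=k$ and $\bar u=\phi^{-1}(k)$. Then $K_0=C(m,d)k$ by scaling.

Let $T$ be the Brenier map from $u1_\Omega$ to the uniform density of equal mass on $\Omega_\rho\subset\Omega$. It is the gradient of a convex function and satisfies the Jacobian equation almost everywhere [12]. So $\operatorname{div}T\ge d(u/\bar u)^{1/d}$ in the sense of distributions on $\Omega$.

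Put $X=x-T$ and $\eta(z)=\min\{1,2(z-K)_+/K\}$. By Young's inequality, the right side of (12) is at least
$$\int_\Omega u\,\eta(z)\nabla z\cdot X-\frac\lambda2\int_\Omega u\,\eta(z)^2|X|^2.\tag{13}$$
Let $F=\int_0^u\eta(z_s)P'(s)\,ds\ge0$. Integration by parts in $s$ gives
$$u\,\eta(z)\nabla z=\nabla F+\nabla V\int_0^u\eta(z_s)\,ds,\qquad u\,\eta(z)^2\le\int_0^u\eta(z_s)\big[1+2\eta'(z_s)P'(s)\big]ds .$$
Since $X$ points outward on $\partial\Omega$,
$$\int_\Omega\nabla F\cdot X\ge\int_\Omega F\,\big[d(u/\bar u)^{1/d}-d\big].$$
Uniform convexity gives $\nabla V\cdot X\ge V-\rho+\frac\lambda2|X|^2$. So (13) is at least
$$\int_\Omega\int_0^u\eta(z_s)\Big\{V-\rho+P'(s)\big[d(s/\bar u)^{1/d}-d-\lambda\eta'(z_s)|X|^2\big]\Big\}ds\,dx .$$

We have $\lambda|X|^2\le4V+4\rho$, and $V\le\frac32K+\phi^-(s)$ wherever $\eta'(z_s)\ne0$. Hence
$$\lambda\eta'(z_s)|X|^2\le16+8\phi^-(s)/K .$$
By the choice of $K_0$, the expression in braces is at least $z_s-\rho-C_0\ge z_s-K/2$. Since $\eta(z)(z-K/2)\ge(z-K)_+$, this proves (12). ∎

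### Part (b)

Here $\phi<0$ and $k<0$. Fix $K>0$ and $L>\max u$. Replace $P$ on $[L,\infty)$ by its tangent line at $L$. This does not change (12), and it preserves $m(r)\ge m$. Now $\phi(r)=\phi(L)+P'(L)\log(r/L)$ for $r\ge L$, so steady states exist on $\Omega$ at every level.

Let $\tilde u=\max(u,U_K)$, so that $\phi(\tilde u)+V=\max(z,K)$. Choose $K'\ge K$ with $\int_\Omega U_{K'}=\int_\Omega\tilde u$. The left side of (12) equals
$$\int_\Omega\int_{U_{K'}}^{\tilde u}(z_s-K')\,ds\,dx+\int_\Omega\int_{U_K}^{U_{K'}}(z_s-K)\,ds\,dx .$$
By the classical inequality for $\tilde u$ (end of §3), the first term is at most the right side of (12). The second term is at most $(K'-K)\int_\Omega u$.

On $\{V<K\}$ we have $U_K\ge L$, and so $U_{K'}-U_K\ge L(K'-K)/P'(L)$. Therefore
$$K'-K\le\frac{P'(L)}L\,\frac{\int_\Omega u}{|\Omega\cap\{V<K\}|}\longrightarrow0\qquad(L\to\infty).$$
This proves (12). ∎

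### Corollary D

Take $K_0=C(m,d)k$ from part (a), and let $n=1/(m-1)$. Put $\zeta(t)=1$ for $t\le1$ and $\zeta(t)=2t/(1+t^2)$ for $t\ge1$. Then $\zeta\in C^1$, $\zeta\le1$, $t\zeta\le2$ and $t\zeta'\ge-\zeta$.

Let $g_1$ agree with $e^{\theta z}$ on $(0,K_0]$ and satisfy $y:=g_1''/g_1'=\theta\zeta(z/K_0)$. For $z\ge\phi(r)$ we have $1/\alpha(r)\ge(n+1)/z$. Hence
$$y'+y/\alpha\ge ny/z\ge\hat\kappa y^2\qquad\text{provided }2\hat\kappa\theta K_0\le n .$$
Under this condition $g_1$ satisfies (1), by Theorem A.

Since $y\le\theta$, we have $g_1''\le\theta^2e^{\theta z}$. So $h=e^{\theta z}-g_1$ is convex and vanishes on $(0,K_0]$, and it satisfies (1) by Theorem C. Adding the two inequalities proves the corollary. ∎
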